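\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{color}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\newcommand{\defn}[1]{\emph{\color{blue} #1}}
\newcommand{\set}[2]{\left\{#1\,\middle|\,#2\right\}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title[When is the vertex description optimal?]{When is the vertex description of a polytope optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the extension complexity of a polytope with its number of vertices in two regimes. First, the extension complexity of every $d$-polytope with $d+1+\alpha$ vertices is determined by $O(\alpha^{3/2})$ rows of its slack matrix, whatever $d$ is, and the exponent $3/2$ is best possible. It can therefore be computed in polynomial time for each fixed~$\alpha$. Second, if $x_1,\dots,x_n$ are unit vectors whose pairwise inner products are smaller in absolute value than a universal constant, then the convex hull of the matrices $x_ix_i^{\top}$ has extension complexity exactly~$n$. This gives $d$-polytopes with $n$ vertices and extension complexity $n$ for all $n$ from $d+1$ up to $2^{c\sqrt d}$.
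\end{abstract}

\maketitle

\section{Introduction}

A polytope $Q$ is an \defn{extension} of a polytope $P$ if $P$ is an affine image of~$Q$. The \defn{extension complexity} $\xc(P)$ is the least number of facets of an extension. It measures the size of the best linear program for $P$, and by a theorem of Yannakakis~\cite{Yannakakis} it equals the nonnegative rank of the slack matrix of~$P$. A polytope with $n$ vertices is the image of a simplex with $n$ facets, so $\xc(P)\le n$. We call $P$ \defn{incompressible} if $\xc(P)=n$.

Lower bounds on extension complexity have advanced a great deal~\cite{FMPTW,Rothvoss}, but exact values remain scarce~\cite{FKPT,GPS}. This led Padrol~\cite{Padrol} to study $d$-polytopes with $d+1+\alpha$ vertices for small~$\alpha$. He determined their extension complexity for $\alpha\le3$, and considered the case $\alpha=4$ to be out of reach. He also raised the question of whether incompressible $d$-polytopes exist with any number of vertices. In the plane they stop at hexagons~\cite{Shitov}.

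We address both problems. For every $\alpha$, we reduce the determination of the extension complexity to matrices with a number of rows that depends only on~$\alpha$, and we find the order of magnitude of this number. We then construct incompressible polytopes with exponentially many vertices in~$\sqrt d$. The two results are described below and proved in Sections~\ref{sec:few} and~\ref{sec:exact}. The first uses linear algebra and the second uses Gaussian analysis, and neither depends on the other.

\subsection{Few vertices and small cores}

Let $P$ be a polytope of dimension $d\ge1$ with vertex set $V$, and put $n=|V|$. Its \defn{slack matrix} $M$ has a row for each vertex and a column for each facet, and records the slack of the vertex in the inequality of the facet. For $S\subseteq V$ let $M_S$ consist of the rows indexed by~$S$, with all the columns kept. The \defn{nonnegative rank} $\rk_+$ of a matrix is the least number of nonnegative matrices of rank one that add up to it. Spending one term on each row outside $S$ gives
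\begin{equation}\label{eq:core}
\xc(P)\le n-|S|+\rk_+(M_S).
\end{equation}
We call $S$ a \defn{core} of $P$ if equality holds. Thus $V$ is always a core, and the empty set is a core exactly when $P$ is incompressible.

\begin{theorem}\label{thm:core}
Every $d$-polytope with $d+1+\alpha$ vertices has a core with at most $3\alpha^{3/2}+6\alpha$ elements. For infinitely many $\alpha$ there is such a polytope all of whose cores have at least $\alpha^{3/2}/112$ elements.
\end{theorem}

In the classification of~\cite{Padrol}, the compressible polytopes with $\alpha=3$ all arise from a few small configurations, such as the triangular prism and certain hexagons. Theorem~\ref{thm:core} shows that compression is confined to boundedly many vertices for every~$\alpha$. It does not produce a list of polytopes, but it does produce an algorithm.

\begin{corollary}\label{cor:algorithm}
For each fixed $\alpha$, the extension complexity of a rational $d$-polytope with $d+1+\alpha$ vertices can be computed from its vertices in polynomial time, with $d$ part of the input.
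\end{corollary}

By counting degrees of freedom, Padrol showed that \emph{generic} simplicial $d$-polytopes with up to about $d+2\sqrt d$ vertices are incompressible. We get a longer range, in which the genericity assumption becomes an explicit condition.

\begin{corollary}\label{cor:general}
A $d$-polytope with $d+1+\alpha$ vertices is incompressible if every set of at most $3\alpha^{3/2}+6\alpha$ of its vertices is affinely independent. In particular, there is a constant $c>0$ such that every $d$-polytope with at most $d+1+c\,d^{2/3}$ vertices in general position is incompressible.
\end{corollary}

Polarity preserves extension complexity, so these statements have counterparts for polytopes with few facets.

The classification in~\cite{Padrol} also relies on the fact that a polytope with few vertices and few facets is a pyramid once its dimension is large enough. The bound on the dimension proved in~\cite{PadrolFew} is quadratic when the two numbers are equal. Our setup gives a linear one.

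\begin{theorem}\label{thm:pyramid}
A $d$-polytope with $d+1+\alpha$ vertices and $d+1+\beta$ facets is a pyramid if $d\ge4\alpha+\beta$.
\end{theorem}

The order is right, since the join of $\alpha$ quadrilaterals has $\beta=\alpha$ and $d=3\alpha-1$, and is not a pyramid.

\subsection{Incompressible polytopes with many vertices}

Fiorini, Kaibel, Pashkovich and Theis~\cite{FKPT} showed that neighborly polytopes are incompressible up to a number of vertices of order~$d^2$. The bounds for larger $n$ that are closest to ours are asymptotic. The correlation polytope has dimension $O(\log^2n)$ and extension complexity at least $n^{\log_2(3/2)}$~\cite{FMPTW,KW}. Kwan, Sauermann and Zhao~\cite{KSZ} constructed polytopes of dimension $n^{o(1)}$ with extension complexity $n^{1-o(1)}$. We obtain the exact value $n$ in dimension $O(\log^2 n)$.

\begin{theorem}\label{thm:exact}
There is a constant $\eta>0$ with the following property. If $n\ge2$ and $x_1,\dots,x_n\in\RR^k$ are unit vectors with $|\sprod{x_i}{x_j}|\le\eta$ for all $i\ne j$, then
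\[
\xc\bigl(\conv\{x_1x_1^{\top},\dots,x_nx_n^{\top}\}\bigr)=n.
\]
\end{theorem}

Since $\eta$ depends on neither $k$ nor $n$, one can take $n$ exponential in~$k$. If the $x_i$ are normalized sign vectors, the polytope is affinely isomorphic to the convex hull of some vertices of the cut polytope. Small-bias codes~\cite{NN} then give explicit $0/1$-polytopes whose extension complexity is superpolynomial in the dimension and known exactly.

\begin{corollary}\label{cor:range}
There is a constant $c>0$ such that, whenever $d+1\le n\le 2^{c\sqrt d}$, some $d$-polytope has $n$ vertices and extension complexity~$n$.
\end{corollary}

Hence, if there is a number $n$ such that all $d$-polytopes with $n$ vertices can be compressed, then $n>2^{c\sqrt d}$. We prove no bound in the opposite direction, and we do not know whether $\sqrt d$ is the right exponent.

\section{Polytopes with $d+1+\alpha$ vertices}\label{sec:few}

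In this section $P$ is a $d$-polytope whose vertex set $V$ has $n=d+1+\alpha$ elements. Let $L\subseteq\RR^V$ be the space of restrictions of affine functions, which has codimension~$\alpha$. Its nonnegative elements are called \defn{valid}. By Farkas' lemma, they are the nonnegative combinations of the columns of~$M$.

A \defn{generating set} for $P$ is a finite set of nonnegative functions on $V$, not necessarily in $L$, such that every valid function is a nonnegative combination of them. Yannakakis' theorem says that $\xc(P)$ is the least size of a generating set. We will often use that a function with a positive coefficient in such a combination has its support inside that of the valid function.

\subsection{A large simplex face}

\begin{lemma}\label{lem:simplex}
Some face of $P$ is a simplex and contains all but at most $2\alpha$ vertices.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, take $P$ itself. Otherwise $P$ is not a simplex, so some facet misses $k\ge2$ vertices. For this facet the parameter $\alpha$ is replaced by $\alpha-k+1$, and $k+2(\alpha-k+1)\le2\alpha$.
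\end{proof}

Let $F$ be the vertex set of such a face and put $O=V\setminus F$. Let $\cU$ be any generating set. For each $w\in F$, some valid function is positive at $w$ and zero on $F\setminus w$. Hence some $u_w\in\cU$ has the same property, and we rescale it so that $u_w(w)=1$. Put
\begin{equation}\label{eq:setup}
B=\cU\setminus\set{u_w}{w\in F},\qquad A_o=\set{w\in F}{u_w(o)>0}\quad\text{for }o\in O.
\end{equation}
If $w$ lies in none of the sets $A_o$, then $u_w$ is the indicator function of~$w$. Our task is therefore to bound the union of the~$A_o$. The tool is a supply of valid functions with almost the same small support.

\begin{lemma}\label{lem:sparse}
For each $o\in V$ there is a set $T_o\subseteq V\setminus o$ with $|T_o|\le2\alpha$ such that the space $L_o=\set{\lambda\in L}{\lambda(o)=0}$ is spanned by valid functions whose supports have at most one element outside~$T_o$.
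\end{lemma}
\begin{proof}
Take a Gale transform, that is, vectors $\bar v\in\RR^\alpha$ for $v\in V$ such that $\lambda\in L$ if and only if $\sum_v\lambda(v)\bar v=0$. Some valid function vanishes only at $o$, so the vectors $\bar v$ with $v\neq o$ positively span a linear subspace. By a theorem of Steinitz (see~\cite{Davis}), a set that positively spans a $k$-dimensional space has a subset of size at most $2k$ that does so too. Let $T_o$ index such a subset.

For each $v\notin T_o\cup\{o\}$ we get a valid function with value $1$ at $v$ and support in $T_o\cup\{v\}$. Modulo these functions, every element of $L_o$ is supported on~$T_o$. There is also a valid function whose support is exactly $T_o$. Hence every element of $L$ supported on $T_o$ is a difference of two valid functions supported on~$T_o$.
\end{proof}

\subsection{Small cores}

\begin{proposition}\label{prop:upper}
The polytope $P$ has a core with at most $2\sqrt2\,\alpha^{3/2}+6\alpha$ elements.
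\end{proposition}
\begin{proof}
Take $\cU$ of size $\xc(P)\le n$. Then $|B|\le|O|\le2\alpha$. Let $A=\bigcup_{o\in O}A_o$ and $S=O\cup A$. The $n-|S|$ functions $u_w$ with $w\notin S$ vanish on~$S$. Restricting $\cU$ to $S$ therefore gives $\rk_+(M_S)\le\xc(P)-(n-|S|)$, and $S$ is a core.

To bound $|A|$, partition it into sets $A'_o\subseteq A_o$, and put
\[
B_o=\set{b\in B}{|\supp(b)\setminus T_o|\le1}.
\]
Write one of the spanning functions $\lambda$ of Lemma~\ref{lem:sparse} as a nonnegative combination of~$\cU$. The $u_w$ with $w\in A_o$ do not occur, because $\lambda(o)=0$. The other $u_w$ vanish on $A'_o$, and the members of $B$ that occur lie in~$B_o$. So the restrictions of $B_o$ to $A'_o$ span a space that contains the restriction of~$L_o$. The latter has dimension at least $|A'_o|-1$, since $A'_o$ is affinely independent.

Thus the matrix with entries $b(w)$, for $b\in B_o$ and $w\in A'_o$, has rank at least $|A'_o|-1$. A nonzero term in a largest nonzero minor matches all but at most one element of $A'_o$ with distinct members of $B_o$, each element lying in the support of its partner. Fix such a matching for every~$o$.

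For $b\in B$ let $W_b\subseteq\supp(b)$ be the set of vertices matched with $b$, and let $m_b=|W_b|$. The sets $W_b$ are disjoint, and $b$ takes part in exactly $m_b$ of the matchings. If $b$ takes part in the matching of $o$, then all but at most one element of $W_b$ lie in~$T_o$. Hence the sum of $m_b-1$ over these $b$ is at most $2\alpha$. Adding over $o\in O$ gives
\[
\sum_{b\in B}m_b(m_b-1)\le2\alpha|O|\le4\alpha^2.
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{b\in B}m_b\le|B|+\Bigl(|B|\sum_{b\,:\,m_b\ge1}(m_b-1)^2\Bigr)^{1/2}\le2\alpha+2\sqrt2\,\alpha^{3/2}.
\]
Finally $|S|=|O|+|A|\le2|O|+\sum_bm_b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
A facet misses at most $\alpha+1$ vertices, so $M$ can be computed in polynomial time. By Proposition~\ref{prop:upper}, $\xc(P)$ is the minimum of the right side of~\eqref{eq:core} over the polynomially many sets $S$ of size at most $3\alpha^{3/2}+6\alpha$. For these sets $\rk_+(M_S)$ is bounded by a constant. For each constant $r$, one can decide in polynomial time whether a rational matrix has nonnegative rank at most~$r$~\cite{AGKM}.
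\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
The columns of $M$ span $L$. If a core $S$ is affinely independent, then $\rk_+(M_S)\ge\rk(M_S)=|S|$, and so $\xc(P)=n$.
\end{proof}

\subsection{Polytopes with no smaller core}

The next proposition completes the proof of Theorem~\ref{thm:core}. We place new vertices beyond some facets of a polytope with few vertices, as in Mani's construction of illuminated polytopes~\cite{Mani}. The vertices beyond different facets will share generators. Sharing of this kind also underlies the upper bounds in~\cite{KSZ,ShitovSub}.

\begin{proposition}\label{prop:lower}
For each positive multiple $s$ of $6$ there is a polytope with $\alpha=7s^2$ all of whose cores have at least $s^3/6$ elements.
\end{proposition}
\begin{proof}
We work with cones, since rescaling the rows of a slack matrix does not change its cores.

\emph{The construction.} Let $V_0$ consist of symbols $w_{ijk}$ and $z_{ij}$ with $1\le i,j,k\le s$. Let $L_0\subseteq\RR^{V_0}$ be defined by the $s^2$ independent equations
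\begin{equation}\label{eq:gale}
\sum_i\lambda(w_{ijk})=\sum_i\sum_{j'\ne j}\lambda(z_{ij'})\qquad(1\le j,k\le s).
\end{equation}
By evaluation, we regard the elements of $V_0$ as vectors that span the dual space~$L_0^*$. Call two of them \defn{twins} if they differ only in the index~$i$. Moving value between twins preserves~\eqref{eq:gale}.

The indicator function $\varphi_{ij}$ of the set $\{z_{ij}\}\cup\set{w_{ij'k}}{j'\ne j,\ 1\le k\le s}$ belongs to~$L_0$. Let $c_{ij}$ be the sum of the elements of $V_0$ outside this set, and put $q_{ij}=c_{ij}-z_{ij}$. Split $\{1,\dots,s\}$ into six blocks $I_1,\dots,I_6$ of equal size. Let $V$ consist of $V_0$ and the $6s^2$ vectors
\[
o_{ij\ell}=q_{ij}+\sum_{k\in I_\ell}w_{ijk}.
\]

We claim that if $\lambda\in L_0$ is nonnegative on $V_0$ and $\lambda(q_{ij})<0$, then
\begin{equation}\label{eq:lowest}
\lambda(q_{i'j'})>0\ \text{ for }(i',j')\ne(i,j),\qquad\lambda(w_{ij'k})\ge\lambda(w_{ijk})\ \text{ for all }j',k.
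\end{equation}
Indeed, $z_{ij}$ is a summand of $c_{i'j'}$ and $z_{i'j'}$ is a summand of $c_{ij}$, so $\lambda(q_{i'j'})\ge\lambda(z_{ij})-\lambda(c_{ij})>0$. For $j'\ne j$, equation~\eqref{eq:gale} gives
\[
\lambda(w_{ij'k})\ge\lambda(z_{ij})-\sum_{i'\ne i}\lambda(w_{i'j'k})\ge\lambda(z_{ij})-\lambda(c_{ij})+\lambda(w_{ijk})\ge\lambda(w_{ijk}).
\]

\emph{Convex position.} The function $\lambda_0\in L_0$ with value $1$ on each $z_{ij}$ and $s-1$ on each $w_{ijk}$ is positive on every $q_{ij}$, and hence on~$V$. Moving its value at $v\in V_0$ to a twin keeps it positive on every $q_{ij}$. This gives a function that vanishes at $v$ and is positive on $V\setminus v$.

To treat $o_{ij\ell}$, obtain $\psi$ from $\lambda_0$ by moving half of the value of each $w_{ijk}$ with $k\in I_\ell$ to a twin. Then $0<\psi(o_{ij\ell})<\psi(o_{ij\ell'})$ for $\ell'\ne\ell$, while $\varphi_{ij}$ equals $-1$ on all six of these vectors. So $\psi+\psi(o_{ij\ell})\varphi_{ij}$ vanishes at $o_{ij\ell}$, is positive on $V_0$ and on the other $o_{ij\ell'}$, and is negative at~$q_{ij}$. By~\eqref{eq:lowest} it is positive on the rest of $V$ as well.

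The elements of $V$, rescaled to the hyperplane $\lambda_0=1$, are therefore the vertices of a polytope $P$. It has $\alpha=|V|-\dim L_0=7s^2$.

\emph{A small generating set.} Consider the following indicator functions on~$V$:
\begin{itemize}
\item $Z_{ij}$ of $\{z_{ij}\}$, and $W_{ijk}$ of $\{w_{ijk},o_{ij\ell}\}$, where $k\in I_\ell$;
\item $G_{ij}$ of $\{o_{ij1},\dots,o_{ij6}\}$;
\item $H_{i\ell}$ of $\{o_{i1\ell},\dots,o_{is\ell}\}$, and $K_{ik}$ of $\{w_{i1k},\dots,w_{isk}\}$.
\end{itemize}
Every valid $\lambda$ satisfies
\[
\lambda=\sum\lambda(z_{ij})Z_{ij}+\sum\lambda(w_{ijk})W_{ijk}+\sum\lambda(q_{ij})G_{ij}.
\]
If some coefficient is negative, it is a single $\lambda(q_{ij})$, by~\eqref{eq:lowest}. In that case, for all $j'$ and $k$, subtract $\lambda(w_{ijk})$ from the coefficient of $W_{ij'k}$ and $\lambda(q_{ij})$ from the coefficient of~$G_{ij'}$. By~\eqref{eq:lowest} all coefficients are now nonnegative. The function that we subtracted is
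\[
\sum_k\lambda(w_{ijk})K_{ik}+\sum_\ell\lambda(o_{ij\ell})H_{i\ell},
\]
whose coefficients are nonnegative too. So the listed functions form a generating set, and
\[
\xc(P)\le|V_0|+2s^2+6s\le|V|-3s^2.
\]

\emph{The size of a core.} For a core $S$ we get $|S|-\rk(M_S)\ge3s^2$. The linear dependences supported on $S$ thus form a space of dimension at least $3s^2$, inside the $7s^2$-dimensional space of all dependences of~$V$. Let $D$ be the $5s^2$-dimensional space of dependences of the form
\[
\sum_{i,j,\ell}\rho_{ij\ell}\Bigl(o_{ij\ell}-\sum_{k\in I_\ell}w_{ijk}\Bigr)=0,\qquad\text{where }\sum_\ell\rho_{ij\ell}=0\text{ for all }i,j.
\]
The two spaces meet in dimension at least $s^2$. At least $s^2$ of the coordinates $\rho_{ij\ell}$ are not identically zero on the intersection. Each of them forces its own $s/6$ vectors $w_{ijk}$ into~$S$.
\end{proof}

\subsection{Polytopes with few vertices and few facets}

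The following proof adapts the linear algebra in Seymour's theorem that a minimally non-$2$-colorable hypergraph has at least as many edges as vertices~\cite{Seymour}.

\begin{proof}[Proof of Theorem~\ref{thm:pyramid}]
Suppose that $P$ is not a pyramid. Use~\eqref{eq:setup} with $\cU$ the set of columns of~$M$. No facet misses just one vertex, so every $w\in F$ lies in some~$A_o$. We show that $|F|\le|O|+|B|$. Since $|B|=\beta-\alpha+|O|$, this gives $n\le3|O|+\beta-\alpha\le5\alpha+\beta$, that is, $d<4\alpha+\beta$.

If $|F|>|O|+|B|$, there is a nonzero vector in $\RR^F$ whose entries add up to zero on each set $A_o$ with $o\in O$ and on each set $F\cap\supp(b)$ with $b\in B$. Let $F^+$ and $F^-$ be its positive and negative supports. Each of those sets meets both $F^+$ and $F^-$, or neither. Choose $o$ such that $A_o$ meets them.

View the vertices as the generators of the cone $C$ over $P$, and $\cU$ as the linear functionals that define~$C$. Put
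\[
p=o-\sum_{w\in F^+\cup F^-}u_w(o)\,w,\qquad p_t=p+t\sum_{w\in F^+}w.
\]
Every $u_w$ is nonnegative at $p_t$ for $t\ge0$. A functional $b\in B$ whose support meets $F^+$ is positive at $p_t$ for large $t$, and any other satisfies $b(p_t)=b(o)\ge0$. So $p_t\in C$ for large~$t$.

Write $p_t$ as a nonnegative combination of vertices. We have $u_w(p_t)=0$ for $w\in F^-$. If $o'\in O$ occurs in the combination, then $A_{o'}$ misses $F^-$, and hence it misses~$F^+$. Evaluating $u_w$ now shows that each $w\in F^+$ has coefficient exactly~$t$. Thus $p\in C$, which contradicts the fact that $o$ spans an extreme ray.
\end{proof}

\section{Exact lower bounds}\label{sec:exact}

Squares of linear forms give valid inequalities for the polytope of Theorem~\ref{thm:exact}, as they do for the correlation polytope in~\cite{FMPTW}. We choose the linear form at random and bound the average contribution of a single generator. In the language of Fawzi and Parrilo~\cite{FP}, this is a dual certificate for the self-scaled bound on nonnegative rank. To reach the exact value we cannot lose any constant factor: no generator may contribute more than the indicator function of one vertex.

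Let $x_1,\dots,x_n\in\RR^k$ be unit vectors with $|\sprod{x_i}{x_j}|\le\eta$ for $i\ne j$. Let $g$ be a standard Gaussian vector in $\RR^k$, and put $g_i=\sprod{g}{x_i}$. All constants below are positive and independent of $k$, $n$ and the~$x_i$.

\begin{proposition}\label{prop:gauss}
If $\eta$ is a small enough constant, then for all $a_1,\dots,a_n>0$,
\[
\Bigl(\sum_{i=1}^na_i\Bigr)\;\EE\min_{1\le i\le n}\frac{g_i^2}{a_i}\le1.
\]
\end{proposition}

We need three lemmas. They deal in turn with long tails of weights, with one dominant weight, and with boundedly many weights.

\begin{lemma}\label{lem:many}
There is a constant $C_1$ such that, if $\eta\le1/294$, then
\[
\EE\min_{i\le m}g_i^2\le C_1m^{-6/5}\qquad\text{for all }m\le n.
\]
\end{lemma}
\begin{proof}
We may assume that $m>294$. Write $g=X(1)$ for a standard Brownian motion $X$ in $\RR^k$, and put $X_i=\sprod{X}{x_i}$. For $0\le t<1$ let $s=1-t$ and
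\[
K_i=\exp\Bigl(-\frac{3X_i(t)^2}{4s}\Bigr),\qquad Z=\sum_{i\le m}K_i,\qquad\pi_i=\frac{K_i}{Z},\qquad R=\sum_{i\le m}\pi_i\frac{X_i^2}{s^2}.
\]
Thus $Z$ is a smoothed count of the coordinates that can still end near zero. By It\^o's formula,
\[
\frac{dZ}{Z}=\Bigl(\frac38R-\frac{3}{4s}\Bigr)dt-\sprod{\xi}{dX},\qquad\text{where }\xi=\frac{3}{2s}\sum_{i\le m}\pi_iX_ix_i.
\]
As long as $Z\ge294$, every $\pi_i$ is at most $1/294$. Then
\[
\|\xi\|^2\le\frac{9}{4s^2}\Bigl(\sum_i\pi_i^2X_i^2+\eta\Bigl(\sum_i\pi_i|X_i|\Bigr)^2\Bigr)\le\frac94\cdot\frac{2}{294}R=\frac{3}{196}R.
\]
Put $Y=(s^{3/4}/Z)^{48}$. Another application of It\^o's formula shows that the drift of $Y$ is
\[
48\,Y\Bigl(-\frac38R+\frac{49}{2}\|\xi\|^2\Bigr),
\]
which is at most zero while $Z\ge294$.

Let $s_1=m^{-5/4}$. Stop the process when $Z$ reaches $294$ or at time $1-s_1$, whichever comes first. The stopped process $Y$ is a bounded supermartingale that starts at~$m^{-48}$. Let $E$ be the event that $Z$ reaches $294$ by time $1-s_1$. On $E$ the final value of $Y$ is at least $(s_1^{3/4}/294)^{48}$, and so
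\[
\PP(E)\le\Bigl(\frac{294}{m\,s_1^{3/4}}\Bigr)^{48}=294^{48}m^{-3}.
\]
On $E$ we bound the minimum by $g_1^2$. This contributes at most $(3\,\PP(E))^{1/2}=O(m^{-3/2})$, by the Cauchy--Schwarz inequality.

Outside $E$, at time $1-s_1$ some $K_i$ is at least $1/m$, which means that $X_i^2\le\frac43s_1\log m$. Given the process up to that time, the conditional expectation of this $g_i^2$ is $X_i^2+s_1=O(m^{-5/4}\log m)$. Both contributions are $O(m^{-6/5})$.
\end{proof}

\begin{lemma}\label{lem:dominant}
There is a constant $\varepsilon\le1/3$ with the following property. Let $\eta\le1/4$ and $1=a_1\ge a_2\ge\dots\ge a_n>0$, and put $\mu=\min_ig_i^2/a_i$. If $\EE\mu\ge1-2\varepsilon$, then $(\sum_ia_i)\,\EE\mu\le1$.
\end{lemma}
\begin{proof}
Let $\delta=1-\EE\mu=\EE(g_1^2-\mu)$, and note that $g_1^2-\mu\ge0$. Fix $2\le m\le n$ and put $\theta=\sqrt{a_m}/2$. For $2\le i\le m$ let $E_i$ be the event that $1\le|g_1|\le2$ and $|g_i|\le\theta$. On $E_i$ we have $\mu\le1/4$. Hence $\delta\ge\frac34\PP(J>0)$, where $J$ counts the events $E_i$ that occur.

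The covariance matrix of any two or three of the $g_i$ has its eigenvalues in $[\frac12,\frac32]$. Their joint density is therefore bounded above by a constant, and bounded below by a constant where all coordinates lie in $[-2,2]$. So $\PP(E_i)\ge c\theta$ and $\PP(E_i\cap E_j)\le C\theta^2$ for $i\ne j$, with constants $c$ and~$C$. With $h=(m-1)\theta$, the second moment inequality gives
\[
\PP(J>0)\ge\frac{(\EE J)^2}{\EE J+Ch^2}\ge\frac{c^2h}{c+Ch}.
\]
It follows that $\min\{1,m\sqrt{a_m}\}\le C_2\delta$ for a constant $C_2\ge2$.

Take $\varepsilon=1/(2C_2^2)$. If $\delta\le2\varepsilon$, then $C_2\delta<1$, so $a_m\le C_2^2\delta^2/m^2$ for all $m\ge2$. Therefore $\sum_ia_i\le1+C_2^2\delta^2\le1+\delta$, and $(1+\delta)(1-\delta)\le1$.
\end{proof}

\begin{lemma}\label{lem:independent}
For each $0<\varepsilon\le1/3$ there is a $\gamma>0$ with the following property. If $h_1,\dots,h_m$ are independent standard Gaussians and $a_1,\dots,a_m>0$ satisfy $\max_ia_i\le(1-\varepsilon)\sum_ia_i$, then
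\[
\Bigl(\sum_ia_i\Bigr)\;\EE\min_i\frac{h_i^2}{a_i}\le1-\gamma.
\]
\end{lemma}
\begin{proof}
Normalize so that $\sum_ia_i=1$. The density $f$ of $h_1^2$ is proportional to $t^{-1/2}e^{-t/2}$, which is strictly log-convex. By H\"older's inequality, so is $\PP(h_1^2>t)=\int_0^\infty f(t+v)\,dv$. Hence $H(t)=-\log\PP(h_1^2>t)$ is strictly concave. Since $H(0)=0$, we have $H(t+t')<H(t)+H(t')$ for all $t,t'>0$.

Some of the $a_i$ add up to a number $a\in[\varepsilon,1-\varepsilon]$. Indeed, either one of them is at least $\varepsilon$, or we add them one at a time until the sum reaches~$\varepsilon$. By subadditivity,
\[
\EE\min_i\frac{h_i^2}{a_i}=\int_0^\infty e^{-\sum_iH(a_it)}\,dt\le\int_0^\infty e^{-H(at)-H((1-a)t)}\,dt.
\]
The last integral is strictly smaller than $\int_0^\infty e^{-H(t)}\,dt=1$, and it is continuous in $a$ by dominated convergence. Its maximum on $[\varepsilon,1-\varepsilon]$ is therefore less than~$1$.
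\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Take $\varepsilon$ from Lemma~\ref{lem:dominant}, and then $\gamma\le\varepsilon$ from Lemma~\ref{lem:independent}. Choose $m_0$ with $\sum_{m>m_0}C_1m^{-6/5}\le\gamma/2$. Finally choose $\eta\le1/294$ so small that $\kappa=m_0\eta<1$ and
\begin{equation}\label{eq:eta}
(1+\kappa)\Bigl(\frac{1+\kappa}{1-\kappa}\Bigr)^{m_0/2}\le1+\frac\gamma2.
\end{equation}

Normalize so that $1=a_1\ge\dots\ge a_n$, and let $\mu=\min_ig_i^2/a_i$. By Lemma~\ref{lem:dominant} we may assume that $\EE\mu<1-2\varepsilon$. Since $a_m\mu\le\min_{i\le m}g_i^2$, Lemma~\ref{lem:many} gives
\[
\sum_{m>m_0}a_m\,\EE\mu\le\frac\gamma2.
\]
Put $r=\min\{n,m_0\}$ and $A=a_1+\dots+a_r$. It remains to show that $A\,\EE\mu\le1-\gamma/2$.

If $(1-\varepsilon)A<1$, then $A\,\EE\mu\le\frac{1-2\varepsilon}{1-\varepsilon}\le1-\varepsilon$, which suffices. Otherwise Lemma~\ref{lem:independent} applies to $a_1,\dots,a_r$. The covariance matrix of $(g_1,\dots,g_r)$ has its eigenvalues in $[1-\kappa,1+\kappa]$. So the density of this vector is at most $(\frac{1+\kappa}{1-\kappa})^{r/2}$ times that of $\sqrt{1+\kappa}\,(h_1,\dots,h_r)$. With~\eqref{eq:eta} we conclude that
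\[
A\,\EE\mu\le A\,\EE\min_{i\le r}\frac{g_i^2}{a_i}\le\Bigl(1+\frac\gamma2\Bigr)(1-\gamma)\le1-\frac\gamma2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The matrix $x_ix_i^{\top}$ is the only maximizer of $Y\mapsto x_i^{\top}Yx_i$ on the polytope, so there are $n$ vertices. We identify them with $1,\dots,n$. Let $\cU$ be a generating set without the zero function.

For every $g$, the linear function $Y\mapsto g^{\top}Yg$ takes the value $g_i^2\ge0$ at the $i$th vertex. Hence there are coefficients $c_u\ge0$, depending on $g$, with $g_i^2=\sum_{u\in\cU}c_u\,u(i)$ for all~$i$. In particular $c_u\le g_i^2/u(i)$ for every $i\in\supp(u)$. Adding over $i$, we get
\[
\sum_{i=1}^ng_i^2\le\sum_{u\in\cU}\Bigl(\sum_iu(i)\Bigr)\min_{i\in\supp(u)}\frac{g_i^2}{u(i)}.
\]
The left side has expectation $n$. Each summand on the right has expectation at most $1$, by Proposition~\ref{prop:gauss} applied to the $x_i$ with $i\in\supp(u)$. So $|\cU|\ge n$.
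\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The simplex settles the case $n=d+1$, so let $n\ge d+2$. Put $k=\lceil4\eta^{-2}\log n\rceil$ and draw $x_1,\dots,x_n$ independently and uniformly from $\{\pm k^{-1/2}\}^k$. By Hoeffding's inequality, a given pair has $|\sprod{x_i}{x_j}|>\eta$ with probability at most $2e^{-\eta^2k/2}\le2n^{-2}$. So some outcome satisfies the hypothesis of Theorem~\ref{thm:exact}.

Let $P_j=\conv\{x_1x_1^{\top},\dots,x_jx_j^{\top}\}$ and $\alpha_j=j-1-\dim P_j$. If $c$ is small enough, then $\dim P_n\le\binom k2\le d$. The sequence $\alpha_j$ starts at $0$, grows by $0$ or $1$ at each step, and ends at a value of at least $n-d-1$. Choose $j$ with $\alpha_j=n-d-1$. The $(n-j)$-fold pyramid over $P_j$ has dimension $d$ and $n$ vertices. Theorem~\ref{thm:exact} gives $\xc(P_j)=j$, and taking a pyramid raises the extension complexity by exactly one (see~\cite{Padrol}).
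\end{proof}

\end{document}
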